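\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\TTT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathsf T}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\vin}{v^{\mathrm{in}}}
\newcommand{\tin}{\theta^{\mathrm{in}}}
\newcommand{\vout}{v^{\mathrm{out}}}
\newcommand{\tout}{\theta^{\mathrm{out}}}
\newcommand{\Uin}{U^{\mathrm{in}}}
\newcommand{\Uout}{U^{\mathrm{out}}}
\let\div\relax
\DeclareMathOperator{\div}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
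\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Onsager-type theorem\\ for the inviscid Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the inviscid Boussinesq system on the three dimensional torus. Miao, Nie and Ye proved that weak solutions in $C_tC^\beta_x$ conserve every $L^p$-norm of the temperature when $\beta>\frac13$, and need not do so when $\beta<\frac13$. We give a short, self-contained proof of both statements. For $\beta<\frac13$ we show that any two smooth states with compatible means are joined by a weak solution in $C^\beta_{t,x}$. The temperature is treated as a fourth component of the velocity, the gluing of exact solutions is replaced by averaging along trajectories, and every error produced by the Mikado flows is written as an explicit divergence. The proof uses no existence theory for the system or its linearization, no commutator estimate for singular integrals, and no stationary phase lemma.
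\end{abstract}

\section{Introduction}

Buoyancy drives much of the motion of the atmosphere and the ocean, and the Boussinesq system is a basic model for it \cite{Majda}. On the torus $\TTT^3=\R^3/\ZZ^3$, without viscosity or heat conduction, the system reads
\begin{equation}\label{e:B}\tag{B}
\left\{\begin{aligned}
&\partial_t v+v\cdot\nabla v+\nabla P=\theta e_3,\\
&\partial_t\theta+v\cdot\nabla\theta=0,\\
&\div v=0,
\end{aligned}\right.
\qquad\text{in }\TTT^3\times(0,T).
\end{equation}
The unknowns are the velocity $v$, the pressure $P$ and the temperature $\theta$. We write $(\vin,\tin)$ for the value of $(v,\theta)$ at $t=0$.

For $\theta\equiv0$ these are the Euler equations. Onsager \cite{Onsager} predicted that their weak solutions conserve energy if they are H\"older continuous with exponent above $\frac13$, and may fail to do so below $\frac13$. Conservation was proved by Constantin, E and Titi \cite{CET} and sharpened by Cheskidov, Constantin, Friedlander and Shvydkoy \cite{CCFS}. In the other direction, De Lellis and Sz\'ekelyhidi \cite{DS09,DS13} brought convex integration to the problem and constructed continuous dissipative solutions. Exponents below $\frac15$ were reached in \cite{Isett17,BDIS}. Isett \cite{Isett18} obtained all exponents below $\frac13$ by combining the Mikado flows of Daneri and Sz\'ekelyhidi \cite{DaS} with a gluing of exact solutions. Buckmaster, De Lellis, Sz\'ekelyhidi and Vicol \cite{BDSV} shortened his argument considerably and prescribed the energy. Giri and Radu \cite{GR} later settled the two dimensional case by a Newton--Nash iteration based on the linearized equations.

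Smooth solutions of \eqref{e:B} satisfy, for $t\in[0,T]$ and $1\le p\le\infty$,\footnote{The factor $2$ in \eqref{vL2} is missing from the corresponding display in \cite{MNY}.}
\begin{align}
\|v(t)\|_{L^2}^2&=\|\vin\|_{L^2}^2+2\int_0^t\!\int_{\TTT^3}\theta v_3\dd x\dd s,\label{vL2}\\
\|\theta(t)\|_{L^p}&=\|\tin\|_{L^p}.\label{tLp}
\end{align}
The analogue of Onsager's problem is therefore:
\vskip 2mm
(Q): \emph{How much H\"older regularity forces a weak solution of \eqref{e:B} to obey \eqref{vL2} and \eqref{tLp}?}
\vskip 2mm
Tao and Zhang \cite{TZ17,TZ18} constructed counterexamples of low regularity. Miao, Nie and Ye \cite{MNY} showed that the threshold is $\frac13$, by adapting the scheme of \cite{Isett18,BDSV}. Koley \cite{Koley} then obtained counterexamples below $\frac13$ in two dimensions, by adapting that of \cite{GR}. Our purpose is to give a simpler proof of the result of \cite{MNY}.

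\begin{defn}\label{def}
A pair $(v,\theta)\in C(\TTT^3\times[0,T])$ is a \emph{weak solution} of \eqref{e:B} if $\div v=0$ in the sense of distributions and
\begin{align*}
\int_{\TTT^3}\big(v(t)-v(0)\big)\cdot\phi\dd x&=\int_0^t\!\int_{\TTT^3}\big(v\otimes v:\nabla\phi+\theta\phi_3\big)\dd x\dd s,\\
\int_{\TTT^3}\big(\theta(t)-\theta(0)\big)\varphi\dd x&=\int_0^t\!\int_{\TTT^3}\theta v\cdot\nabla\varphi\dd x\dd s
\end{align*}
for all $t\in[0,T]$, all divergence-free $\phi\in C^\infty(\TTT^3;\R^3)$ and all $\varphi\in C^\infty(\TTT^3)$.
\end{defn}

For continuous functions this is equivalent to the formulation with time-dependent test functions used in \cite{MNY}. Two weak solutions on adjacent time intervals which agree at the common endpoint form a weak solution on the union.

\begin{thm}[{\cite[Theorem 1.3]{MNY}}]\label{t:main}
Let $1\le p\le\infty$.
\begin{enumerate}
\item {\rm[Positive part]} For $\beta>\frac13$, every weak solution $(v,\theta)\in C_tC^\beta_x$ of \eqref{e:B} satisfies \eqref{tLp}.
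\item {\rm[Negative part]} For $0<\beta<\frac13$, infinitely many weak solutions $(v,\theta)\in C_tC^\beta_x$ of \eqref{e:B} violate \eqref{tLp}.
\end{enumerate}
\end{thm}

As in \cite{MNY}, each part follows from a more precise statement.

\begin{thm}\label{t:pos}
Let $(v,\theta)$ be a weak solution of \eqref{e:B} with
\[
v\in L^\infty\big(0,T;B^{1/3}_{\infty,c(\NN)}\big),\qquad \theta\in L^2\big(0,T;B^{1/3}_{2,\infty}\big).
\]
Then \eqref{vL2} holds, and \eqref{tLp} holds for every $1\le p\le\infty$.
\end{thm}

\begin{rem}
These hypotheses hold in $C_tC^\beta_x$ for $\beta>\frac13$. In \cite[Theorem 1.5]{MNY} the hypothesis on $v$ is the same. The temperature is taken there in $L^2_tB^{1/3}_{p',c(\NN)}$ if $p<2$ and in $L^p_tB^{1/3}_{p,c(\NN)}$ if $p\ge2$. Both spaces embed in $L^2_tB^{1/3}_{2,\infty}$, so Theorem \ref{t:pos} contains that result.
\end{rem}

\begin{thm}[{\cite[Theorem 1.6]{MNY}}]\label{t:neg}
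Let $T>0$ and $0<\beta<\frac13$, and let $(\vin,\tin)$ be smooth with $\div\vin=0$. Then \eqref{e:B} has infinitely many weak solutions in $C^\beta(\TTT^3\times[0,T])$ with these initial data, each of which violates \eqref{vL2}, and violates \eqref{tLp} for every $1\le p\le\infty$.
\end{thm}

We deduce Theorem \ref{t:neg} from the solvability of a two-point problem in time.

\begin{prop}\label{p:join}
Let $T>0$ and $0<\beta<\frac13$. Let $(\vin,\tin)$ and $(\vout,\tout)$ be smooth, with $\div\vin=\div\vout=0$ and
\begin{equation}\label{means}
\int_{\TTT^3}\tout\dd x=\int_{\TTT^3}\tin\dd x,\qquad
\int_{\TTT^3}\vout\dd x=\int_{\TTT^3}\big(\vin+T\tin e_3\big)\dd x.
\end{equation}
Then \eqref{e:B} has a weak solution in $C^\beta(\TTT^3\times[0,T])$ equal to $(\vin,\tin)$ at $t=0$ and to $(\vout,\tout)$ at $t=T$. If $\tin=\tout=0$, it can be chosen with $\theta\equiv0$.
\end{prop}

\noindent\textbf{Proposition \ref{p:join} implies Theorem \ref{t:neg}.}
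Put $m=\int\tin\dd x$ and $c(t)=\int\vin\dd x+tme_3$, and take any $A>2\|\tin\|_{L^\infty}$. Two applications of Proposition \ref{p:join} give a weak solution on $[0,\frac{2T}3]$ whose values at the times $0$, $\frac T3$ and $\frac{2T}3$ are
\[
(\vin,\tin),\qquad \big(c(\tfrac T3),\,m+A\cos2\pi x_1\big),\qquad \big(c(\tfrac{2T}3),\,m\big).
\]
It violates \eqref{tLp} for every $p$, because
\[
\|\theta(\tfrac T3)\|_{L^p}\ge\int_{\TTT^3}\theta(\tfrac T3)\cos2\pi x_1\dd x=\frac A2>\|\tin\|_{L^p}.
\]
The last assertion of Proposition \ref{p:join} gives a $C^\beta$ weak Euler solution $u$ on $[\frac{2T}3,T]$ which goes from $0$ to $\cos(2\pi x_1)e_3$. It has zero mean at all times. We continue our solution by writing $u$ in an accelerated frame:
\[
v(x,t)=c(t)+u\Big(x-\int_0^tc(s)\dd s,\ t\Big),\qquad\theta=m,\qquad t\in[\tfrac{2T}3,T].
\]
This pair is of class $C^\beta$, and it solves \eqref{e:B} since $c'=me_3$. On this interval $\|v\|_{L^2}^2=|c|^2+\|u\|_{L^2}^2$ and $\frac{\mathrm d}{\mathrm dt}|c|^2=2\int\theta v_3\dd x$. As $\|u\|_{L^2}^2$ goes from $0$ to $\frac12$, the identity \eqref{vL2} cannot hold at both $\frac{2T}3$ and $T$. Different values of $A$ give different solutions. \qed

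\vskip 2mm
\noindent\textbf{Some remarks.}
\begin{enumerate}
\item Constant test functions show that \eqref{means} is necessary.
\item Take two smooth solutions with mean-free data. They stay mean-free, so Proposition \ref{p:join} joins the first at a time $2\widetilde T$ to the second at the time $3\widetilde T$. This is \cite[Proposition 1.8]{MNY}. For earlier results of this type on the Navier--Stokes and Euler equations, see \cite{BCV,KMY}.
\item Proposition \ref{p:join} contains Isett's theorem, which is proved here and not assumed.
\end{enumerate}

We now describe the proofs and their sources. Theorem \ref{t:pos} follows from the commutator argument of \cite{CET,CCFS}, applied to $\int f(\theta)\dd x$ for smooth $f$. This use of the argument is known; compare Akramov and Wiedemann \cite{AW}. Since $\theta$ is bounded, all exponents $p$ are covered at once.

Proposition \ref{p:join} is proved by convex integration. We keep the Mikado flows of \cite{DaS} and Isett's plan \cite{Isett18} of first moving the stress into disjoint time intervals. From \cite{BDSV} we take the form of the inductive bounds, the mollification scale and the argument for time regularity. The simplification comes from three changes.

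\begin{enumerate}
\item \emph{One unknown.} The vector $U=(v,\theta)$ solves the four dimensional Euler equations with a linear force and no dependence on $x_4$. Hence one stress and one family of flows suffice, where \cite{MNY,Koley} use two of each. This is the familiar device behind two-and-a-half dimensional flows \cite{MB}; see \cite{BLN} for a related use in convex integration.

\item \emph{Averaging in place of gluing.} On each short time interval we replace the stress by its average along trajectories, multiplied by a bump function of time. The required correction of $U$ is found by finitely many integrations along a fixed flow. This removes the existence and stability theory for exact or linearized solutions. The averaged stress is constant along trajectories, so its material derivative is estimated without commuting transport with a singular integral.

\item \emph{Explicit errors.} For an antisymmetric matrix field $\Omega$ and a vector field $b$ one has $(\div\Omega)\cdot\nabla b=\div((\nabla b)\Omega)$. If the stress is allowed to be nonsymmetric, this identity expresses both the Nash error and the oscillation error as divergences of small matrices. Fourier expansions of the flows and the stationary phase lemma are then unnecessary. Symmetry is restored during the next averaging.
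\end{enumerate}

The second and third changes have several precedents. Isett mollified the stress along the flow in \cite{Isett17}, and solved a transport--elliptic equation for an antidivergence of the correction in \cite{Isett18}. The identity above is a form of the one used for vector potentials in the gluing estimates of \cite{BDSV}. Temporal correctors which exchange a stress for a time-modulated one were introduced by Cheskidov and Luo \cite{CL}. The use of finitely many corrections, each gaining a small power of the frequency, is taken from \cite{GR}. The closest scheme we know is that of Mao and Qu \cite{MQ} for the compressible Euler equations. They allow nonsymmetric stresses, and follow finitely many Newton steps by a Mikado step. Our contribution is the averaging operator of Lemma \ref{l:avg} and the arrangement of the whole construction around the single identity \eqref{key}.

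\vskip 2mm
\noindent\textbf{Organization of the paper.}
Section \ref{s:pre} fixes the notation and proves that identity. Theorem \ref{t:pos} is proved in Section \ref{s:pos}, and Proposition \ref{p:join} in Section \ref{s:neg}. Beyond calculus, we use only Bernstein's inequality and the Schauder estimate \eqref{schauder}.

\section{Preliminaries}\label{s:pre}

Let $\Delta_j$, $j\ge-1$, be the Littlewood--Paley projections on $\TTT^3$. They satisfy Bernstein's inequality $\|\nabla\Delta_jf\|_{L^p}\le C2^j\|\Delta_jf\|_{L^p}$; see \cite{BCD}.

\begin{defn}[Besov spaces]
The norm of $f$ in $B^{1/3}_{p,\infty}$ is $\sup_j2^{j/3}\|\Delta_jf\|_{L^p}$. The subspace $B^{1/3}_{p,c(\NN)}$ consists of those $f$ for which $2^{j/3}\|\Delta_jf\|_{L^p}\to0$ as $j\to\infty$.
\end{defn}

\begin{lem}\label{l:besov}
Let $d_zf=f(\cdot-z)-f$ and $\omega_p(f,r)=r^{-1/3}\sup_{|z|\le r}\|d_zf\|_{L^p}$. Then $\omega_p(f,r)\le C\|f\|_{B^{1/3}_{p,\infty}}$. If $f\in B^{1/3}_{p,c(\NN)}$, then $\omega_p(f,r)\to0$ as $r\to0$.
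\end{lem}

\begin{proof}
By Bernstein's inequality,
\[
\omega_p(f,r)\le C\sum_j\min\big\{(2^jr)^{2/3},(2^jr)^{-1/3}\big\}\,2^{j/3}\|\Delta_jf\|_{L^p}.
\]
The minima have a sum bounded independently of $r$, and each tends to zero with $r$.
\end{proof}

From now on vectors have four components and matrices are $4\times4$, unless we say otherwise. The space variable remains $x\in\TTT^3$, and \emph{we set $\partial_4=0$}. Summing over repeated indices, we write
\[
(a\otimes b)_{ij}=a_ib_j,\quad(\nabla a)_{ij}=\partial_ja_i,\quad(\div M)_i=\partial_jM_{ij},\quad D_U=\partial_t+U\cdot\nabla .
\]
The notation $a\simeq b$ means that $a-b$ is the gradient of a periodic scalar function. For a constant matrix $K$, put
\[
E(U)=\partial_tU+\div(U\otimes U)-KU .
\]
With $U=(v,\theta)$ and $K=e_3\otimes e_4$, the system \eqref{e:B} becomes
\begin{equation}\label{e:U}
E(U)\simeq0,\qquad\div U=0 .
\end{equation}
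We also allow $K=0$, in which case the first three components of $U$ solve the Euler equations. Weak solutions of \eqref{e:U} are understood as in Definition \ref{def}.

Let $\Delta^{-1}f$ be the mean-free solution $u$ of $\Delta u=f-\int f\dd x$, and let $\PP=\Id-\nabla\Delta^{-1}\div$ be the Leray projection. The Schauder estimate \cite{GT} states that
\begin{equation}\label{schauder}
\|\partial_j\partial_k\Delta^{-1}f\|_{C^\alpha(\TTT^3)}\le C_\alpha\|f\|_{C^\alpha(\TTT^3)},\qquad0<\alpha<1 .
\end{equation}

\begin{defn}[The operators $\cS$, $\cA$ and $\cP$]
For a matrix field $M$, let $u=\Delta^{-1}\div M$ and set
\[
\cS M=\nabla u+(\nabla u)^\TT,\qquad\cA M=\nabla u-(\nabla u)^\TT,\qquad\cP M=M-(\div u)\Id .
\]
\end{defn}

Thus $\cS M$ is symmetric and $\cA M$ is antisymmetric. Entry by entry, all three operators are linear combinations of the identity and the operators in \eqref{schauder}. Since $\div\nabla u=\div M$ and $\div(\nabla u)^\TT=\nabla\div u$, we have
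\begin{equation}\label{SAP}
\div\cS M\simeq\div M,\qquad\div\cA M=\div\cP M=\PP\div M .
\end{equation}

\begin{lem}[Perturbations in divergence form]\label{l:key}
Let $\Omega$ be a smooth antisymmetric matrix field and $y=\div\Omega$. Then $\div y=0$, and for every smooth vector field $b$,
\begin{equation}\label{anti}
\div(b\otimes y)=y\cdot\nabla b=\div\big((\nabla b)\Omega\big).
\end{equation}
If $U$ is smooth and divergence-free, and $Z$ is any smooth matrix field with $\div Z=y$, then
\begin{equation}\label{key}
E(U+y)=E(U)+\div\Big(D_UZ-Z(\nabla U)^\TT+(\nabla U-K)\Omega+y\otimes y\Big).
\end{equation}
\end{lem}

\begin{proof}
Antisymmetry gives $\partial_j\partial_k\Omega_{jk}=0$ and $\partial_k(\partial_jb_i\,\Omega_{jk})=y_j\partial_jb_i$. This proves $\div y=0$ and \eqref{anti}. Next,
\[
E(U+y)-E(U)=D_Uy+y\cdot\nabla U-Ky+\div(y\otimes y).
\]
Since $\div U=0$,
\[
D_Uy_i=\partial_jD_UZ_{ij}-\partial_jU_k\,\partial_kZ_{ij}=\partial_jD_UZ_{ij}-\partial_k(Z_{ij}\,\partial_jU_k).
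\]
Finally, $y\cdot\nabla U-Ky=\div((\nabla U-K)\Omega)$ by \eqref{anti}.
\end{proof}

\noindent\textbf{Notation.}
We write $\|f\|_0$ for the supremum of $|f|$ over space and time, and $\|f\|_1=\|f\|_0+\|\nabla f\|_0$. Fix an even smooth function $\psi\ge0$ with integral one, supported in the unit ball of $\R^3$. Put $\psi_r=r^{-3}\psi(\cdot/r)$, and let $f^r=f*\psi_r$ denote mollification in space. If $U$ is a weak solution of \eqref{e:U}, then $U^r$ is $C^1$ in time and
\begin{equation}\label{e:mollified}
\partial_tU^r=\PP\big(KU^r-\div(U\otimes U)^r\big).
\end{equation}

\section{The proof of Theorem \ref{t:pos}}\label{s:pos}

Let $U=(v,\theta)$, so that $U\in L^2(0,T;B^{1/3}_{2,\infty})$, and identify $v$ with $(v,0)$. By \eqref{e:mollified},
\begin{equation}\label{e:CET}
\partial_tU^r+v^r\cdot\nabla U^r-KU^r\simeq\div\Sigma,\qquad\Sigma=U^r\otimes v^r-(U\otimes v)^r .
\end{equation}
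As in \cite{CET}, we write
\[
\Sigma=(U^r-U)\otimes(v^r-v)-\int\psi_r(z)\,d_zU\otimes d_zv\dd z,\qquad
\nabla U^r=\int d_zU\otimes\nabla\psi_r(z)\dd z .
\]
Hence, at each time,
\[
\|\Sigma\|_{L^2}\le2r^{2/3}\omega_2(U,r)\,\omega_\infty(v,r),\qquad\|\nabla U^r\|_{L^2}\le Cr^{-2/3}\omega_2(U,r).
\]
Lemma \ref{l:besov} and dominated convergence give
\[
\Pi_r:=\int_0^T\!\int_{\TTT^3}|\Sigma|\,|\nabla U^r|\dd x\dd t\le C\int_0^T\omega_2(U,r)^2\,\omega_\infty(v,r)\dd t\longrightarrow0\qquad(r\to0).
\]

Let $f\in C^2(\R)$. Multiply the first three components of \eqref{e:CET} by $2v^r$, and the fourth, which contains no pressure, by $f'(\theta^r)$. Integration by parts yields
\begin{gather*}
\Big|\,\|v^r(t)\|_{L^2}^2-\|v^r(0)\|_{L^2}^2-2\int_0^t\!\int_{\TTT^3}\theta^rv_3^r\dd x\dd s\Big|\le2\Pi_r,\\
\Big|\int_{\TTT^3}f(\theta^r(t))\dd x-\int_{\TTT^3}f(\theta^r(0))\dd x\Big|\le\Pi_r\max_{|s|\le\|\theta\|_0}|f''(s)| .
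\end{gather*}
Since $U$ is continuous, $U^r\to U$ uniformly. The first inequality gives \eqref{vL2}. The second shows that $\int f(\theta(t))\dd x$ is constant in time. By uniform approximation on $[-\|\theta\|_0,\|\theta\|_0]$, the same holds for every continuous $f$. The choice $f(s)=|s|^p$ gives \eqref{tLp} for $p<\infty$, and the limit $p\to\infty$ gives the remaining case. \qed

\section{Proof of Proposition \ref{p:join}}\label{s:neg}

In Section \ref{ss:iter} we reduce Proposition \ref{p:join} to one step of an iteration. The other subsections carry out that step.

\subsection{Iteration proposition}\label{ss:iter}

Fix $T>0$, $K\in\{e_3\otimes e_4,0\}$, and smooth divergence-free fields $\Uin,\Uout$ with
\begin{equation}\label{meansU}
\int_{\TTT^3}\Uout\dd x=(\Id+TK)\int_{\TTT^3}\Uin\dd x .
\end{equation}
For $K=e_3\otimes e_4$ this is \eqref{means}. A \emph{subsolution} is a smooth pair $(U,R)$ on $\TTT^3\times[0,T]$ such that
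\[
E(U)\simeq\div R,\qquad\div U=0,\qquad U(0)=\Uin,\qquad U(T)=\Uout .
\]
The \emph{stress} $R$ is an arbitrary matrix field. It need not be symmetric, and it need not vanish at $t=0$ or $t=T$. A first subsolution is
\begin{equation}\label{start}
U_0=\Big(1-\frac tT\Big)\Uin+\frac tT\,\Uout,\qquad R_0=\nabla\Delta^{-1}E(U_0).
\end{equation}
Indeed, $E(U_0)$ has zero mean by \eqref{meansU} and $K^2=0$.

\begin{prop}\label{p:iter}
Let $0<\gamma<\frac12$ and $\kappa>0$. There is $L_*\ge3$ with the following property. Suppose that $L\ge L_*$, that $L^{-1}\le\delta\le L$, and that $(U,R)$ is a subsolution with
\begin{equation}\label{hyp}
\|U\|_1\le L,\qquad\|R\|_0\le\delta^2 .
\end{equation}
Then there is a subsolution $(U',R')$ with
\begin{equation}\label{concl}
\|U'\|_1\le L^{1+\kappa},\qquad\|R'\|_0\le\delta^2L^{-2\gamma\kappa},\qquad\|U'-U\|_0\le\delta L^\kappa .
\end{equation}
\end{prop}

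\noindent\textbf{Proposition \ref{p:iter} implies Proposition \ref{p:join}.}
Since $\beta<\frac13$, we can choose $\gamma<\frac12$ and $\kappa>0$ such that
\[
\sigma:=\gamma(1-\beta)-\beta-\kappa>0 .
\]
With $(U_0,R_0)$ from \eqref{start}, put $\delta_0=1+\|R_0\|_0$ and $L_0=\max\{L_*,\delta_0,\|U_0\|_1\}$, and define
\[
L_{q+1}=L_q^{1+\kappa},\qquad\delta_q=\delta_0(L_0/L_q)^\gamma .
\]
Then $L_q^{-1}\le\delta_q\le L_q$ and $\delta_{q+1}=\delta_qL_q^{-\gamma\kappa}$. Proposition \ref{p:iter} therefore produces subsolutions $(U_q,R_q)$ with $\|U_q\|_1\le L_q$ and $\|R_q\|_0\le\delta_q^2$. By interpolation,
\[
\|U_{q+1}-U_q\|_{C_tC^\beta_x}\le C(\delta_qL_q^\kappa)^{1-\beta}L_q^{(1+\kappa)\beta}\le C'L_q^{-\sigma},
\]
with $C'$ independent of $q$. So $U_q$ converges in $C_tC^\beta_x$, while $R_q\to0$ uniformly. The limit $U$ is a weak solution of \eqref{e:U} with $U(0)=\Uin$ and $U(T)=\Uout$.

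For the regularity in time, \eqref{e:mollified} and \eqref{SAP} give
\[
\partial_tU^r=(\PP KU)^r-\div\big(\cA(U\otimes U)\big)^r .
\]
By \eqref{schauder}, both $\PP KU$ and $\cA(U\otimes U)$ belong to $C_tC^\beta_x$. Hence $\|\partial_tU^r\|_0\le Cr^{\beta-1}$ for $r\le1$. Also $\|U-U^r\|_0\le Cr^\beta$. Taking $r=|t-s|\le1$, we get $|U(x,t)-U(x,s)|\le C|t-s|^\beta$. Thus $U\in C^\beta(\TTT^3\times[0,T])$.

The case $K=e_3\otimes e_4$ is the first assertion of Proposition \ref{p:join}. For the last assertion, take $K=0$ and replace the fourth component of $U$ by zero. \qed

\vskip 2mm
It remains to prove Proposition \ref{p:iter}. We may assume $L\ge\max\{3,1/T\}$. Put $\varepsilon=\kappa(1-2\gamma)/3$, and define a length, a time and a frequency by
\[
\ell=\frac\delta L,\qquad\tau=\frac T{\lceil TL^{1+\varepsilon}\rceil},\qquad\lambda=\Big\lceil\frac{L^{1+\kappa-\varepsilon}}\delta\Big\rceil .
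\]
They satisfy
\begin{equation}\label{params}
L^{-2}\le\ell\le1,\qquad\tfrac12L^{-\varepsilon}\le\tau L\le L^{-\varepsilon},\qquad1\le L^{\kappa-\varepsilon}\le\lambda\ell\le2L^{\kappa-\varepsilon}.
\end{equation}
The times $t_i=i\tau$ divide $[0,T]$ into intervals $I_i=[t_i,t_{i+1}]$.

For a positive number $A$, we write $X\lessapprox A$ if $X\le C_\eta L^\eta A$ for every $\eta>0$. For a function $f$ that is smooth on each $\TTT^3\times I_i$, we write
\[
f=\cO(A)\qquad\text{if}\qquad\|\nabla^Nf\|_0\lessapprox A\ell^{-N}\ \text{ for every }N\ge0 .
\]
The constants may depend on $N$, $\eta$ and the fixed data $\gamma,\kappa,T,\Uin,\Uout$. \emph{They never depend on $L$, $\delta$, $(U,R)$ or $i$.} The next lemma gives the rules for this notation. The number of successive applications of these rules will depend only on $\gamma$ and $\kappa$, so the constants stay uniform.

\begin{lem}\label{l:rules}
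\begin{enumerate}
\item[\rm(i)] If $f=\cO(A)$ and $h=\cO(A')$, then $fh=\cO(AA')$ and $\nabla f=\cO(A/\ell)$. If $f=\cO(1)$ takes values in a fixed compact set, and $\Psi$ is a fixed function smooth near that set, then $\Psi(f)=\cO(1)$.
\item[\rm(ii)] If $M=\cO(A)$, then $\cS M$, $\cA M$ and $\cP M$ are $\cO(A)$.
\item[\rm(iii)] Let $\nabla V=\cO(L)$, and let $G=\cO(L)$ be a field of linear maps. Suppose that $D_Vf=Gf+h$ on $\TTT^3\times I_i$, that $h=\cO(A/\tau)$, and that $f=\cO(A)$ at one endpoint of $I_i$. Then $f=\cO(A)$ on $\TTT^3\times I_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from the product and chain rules. For (ii), let $\mathcal T$ be one of the three operators. It commutes with derivatives, so \eqref{schauder} and interpolation give
\[
\|\nabla^N\mathcal TM\|_0\le C_\alpha\|\nabla^NM\|_0^{1-\alpha}\|\nabla^NM\|_1^\alpha\le C_{\alpha,N,\eta}L^\eta A\ell^{-N-\alpha}.
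\]
Here $\ell^{-\alpha}\le L^{2\alpha}$, and $\alpha,\eta>0$ are as small as we wish.

For (iii) we use induction on $N\ge0$. Differentiating the equation gives
\[
|D_V\nabla^Nf|\le C_N\big(|\nabla V|+|G|\big)|\nabla^Nf|+|\nabla^Nh|+C_N\sum_{j<N}\big(|\nabla^{N-j+1}V|+|\nabla^{N-j}G|\big)|\nabla^jf| .
\]
The last two terms are $\lessapprox\tau^{-1}A\ell^{-N}$, by the induction hypothesis and $L\le\tau^{-1}$. Moreover $\tau(\|\nabla V\|_0+\|G\|_0)\le C\tau L^{1+\varepsilon}\le C$. Gr\"onwall's inequality along the trajectories of $D_V$ gives $\|\nabla^Nf\|_0\lessapprox A\ell^{-N}$.
\end{proof}

\subsection{Mollification and averaging procedure}

\subsubsection{Mollification}

We first gain control of all spatial derivatives, keeping the values at $t=0$ and $t=T$.

\begin{prop}\label{p:moll}
There is a subsolution $(\bar U,\bar R)$ with
\[
\|\bar U-U\|_0\lessapprox\delta,\qquad\nabla\bar U=\cO(L),\qquad\bar R=\cO(\delta^2).
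\]
\end{prop}

\begin{proof}
Let $W=U_0-U_0^\ell$, with $U_0$ from \eqref{start}, and put $\bar U=U^\ell+W$. Since $U=U_0$ at $t=0$ and $t=T$, the same is true of $\bar U$. The field $W$ is divergence-free and has zero mean. Hence $(\bar U,\bar R)$ is a subsolution, where
\[
\bar R=R^\ell+\big[U^\ell\otimes U^\ell-(U\otimes U)^\ell\big]+U^\ell\otimes W+W\otimes\bar U+\nabla\Delta^{-1}(\partial_tW-KW).
\]
By \eqref{hyp}, $U^\ell$ and $\nabla U^\ell$ are $\cO(L)$, $R^\ell=\cO(\delta^2)$, and $\|U^\ell-U\|_0\le L\ell=\delta$.

The bracket does not change when a constant is subtracted from $U$. To estimate its derivatives at $(x,t)$, subtract $U(x,t)$. The resulting field is bounded by $L\ell=\delta$ on the ball of radius $\ell$ about $x$. Placing all derivatives on $\psi_\ell$ shows that the bracket is $\cO(\delta^2)$.

Both $W$ and $\nabla\Delta^{-1}(\partial_tW-KW)$ have the form $f-f^\ell$ with $f$ fixed and smooth. As $\psi$ is even, their derivatives of any order $N\ge0$ are bounded by $C_N\ell^2$. So the last three terms of $\bar R$ are $\cO(L\ell^2)$, and $L\ell^2\le\delta^2$. The bounds on $\bar U$ follow from $\ell^2\le\delta\le L$.
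\end{proof}

\subsubsection{Averaging along trajectories}

Write $\bar D=D_{\bar U}$. Fix a smooth $1$-periodic function $g_*$ which vanishes near the integers and has $\int_0^1g_*^2\dd s=1$. Put $g(t)=g_*(t/\tau)$.

Let $f$ be smooth on $\TTT^3\times[0,T]$. For $t\in I_i$, define
\[
\langle f\rangle(x,t)=\frac1\tau\int_{I_i}f\big(X(s),s\big)\dd s,
\]
where $X$ is the trajectory of $\bar D$ in $\TTT^3$ with $X(t)=x$. On each $\TTT^3\times I_i$, the function $\langle f\rangle$ is smooth and $\bar D\langle f\rangle=0$. It may jump at the times $t_i$, but $g^2\langle f\rangle$ is smooth on $\TTT^3\times[0,T]$. Let $Jf$ be the smooth solution of
\begin{equation}\label{J}
\bar D\,Jf=g^2\langle f\rangle-f,\qquad Jf|_{t=0}=0 .
\end{equation}
Both operators are linear, and we apply them to matrices entry by entry.

\begin{lem}\label{l:avg}
The function $Jf$ vanishes at every $t_i$, in particular at $t=T$. If $f=\cO(A)$, then $\langle f\rangle=\cO(A)$ and $Jf=\cO(\tau A)$.
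\end{lem}

\begin{proof}
Along any trajectory, the right-hand side of \eqref{J} has integral zero over $I_i$. This proves the first claim. Next, solve $\bar Df_1=f/\tau$ on $I_i$ with $f_1(t_i)=0$. Then $\langle f\rangle=f_1$ at $t_{i+1}$. The estimates follow by applying Lemma \ref{l:rules}(iii) to $f_1$, then to $\langle f\rangle$, and then to $Jf$.
\end{proof}

\subsubsection{Localization of the stress}

We now move the stress away from the times $t_i$ and make it symmetric, up to a remainder that is already small enough for \eqref{concl}.

\begin{prop}\label{p:loc}
There is a subsolution $(V,\,g^2S+R_*)$, where $S$ is symmetric and smooth on each $\TTT^3\times I_i$, such that $\|V-U\|_0\lessapprox\delta$ and
\[
\nabla V=\cO(L),\qquad S=\cO(\delta^2),\qquad D_VS=\cO(L\delta^2),\qquad R_*=\cO(\delta^2L^{-\kappa}).
\]
\end{prop}

\begin{proof}
For a smooth matrix field $Z$, put $y_Z=\div\cA Z=\div\cP Z$ and
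\[
\cN(Z)=\cS\Big(\bar R-(\cP Z)(\nabla\bar U)^\TT+(\nabla\bar U-K)\cA Z+y_Z\otimes y_Z\Big).
\]
Apply \eqref{key} at $\bar U$, with $\cA Z$ and $\cP Z$ as the two potentials of $y_Z$. The matrix $\bar D(\cP Z-Z)$ is a scalar function times $\Id$, so its divergence is a gradient. Together with \eqref{SAP}, this gives
\begin{equation}\label{EN}
E(\bar U+y_Z)\simeq\div\big(\bar DZ+\cN(Z)\big).
\end{equation}

Suppose that $Z$ and $Z'$ are $\cO(\tau\delta^2)$. Since $\tau\delta^2/\ell=\tau L\delta\le\delta$, both $y_Z$ and $y_{Z'}$ are $\cO(\delta)$. By Lemma \ref{l:rules},
\begin{equation}\label{Nbounds}
\cN(Z)=\cO(\delta^2),\qquad\text{and}\qquad Z-Z'=\cO(A)\ \Longrightarrow\ \cN(Z)-\cN(Z')=\cO(LA).
\end{equation}
In the second estimate the linear terms contribute $\cO(LA)$, and the quadratic term contributes $\cO(\delta A/\ell)=\cO(LA)$.

Define $Z_0=0$ and $Z_{n+1}=J\cN(Z_n)$. For each fixed $n$, induction with Lemma \ref{l:avg} and \eqref{Nbounds} gives
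\[
Z_n=\cO(\tau\delta^2),\qquad Z_{n+1}-Z_n=\cO\big(\tau\delta^2(\tau L)^n\big).
\]
We stop at $n=\lceil\kappa/\varepsilon\rceil$ and set
\[
y=y_{Z_{n+1}},\qquad V=\bar U+y,\qquad S=\langle\cN(Z_n)\rangle,\qquad R_*=\cN(Z_{n+1})-\cN(Z_n).
\]
By \eqref{J}, $\bar DZ_{n+1}+\cN(Z_{n+1})=g^2S+R_*$. The field $y$ is divergence-free, and it vanishes at $t=0$ and $t=T$ because $Z_{n+1}$ does. So \eqref{EN} shows that $(V,g^2S+R_*)$ is a subsolution.

The bounds on $V$ follow from $y=\cO(\delta)$ and Proposition \ref{p:moll}. The matrix $S$ is an average of symmetric matrices, and it is $\cO(\delta^2)$ by Lemma \ref{l:avg}. Since $\bar DS=0$,
\[
D_VS=y\cdot\nabla S=\cO(\delta^3/\ell)=\cO(L\delta^2).
\]
Finally, $R_*=\cO(\delta^2(\tau L)^{n+1})$ by \eqref{Nbounds}, and $(\tau L)^{n+1}\le L^{-\kappa}$ by \eqref{params}.
\end{proof}

\subsection{Construction and estimates for the perturbation}

We cancel $g^2S$ by a perturbation made of Mikado flows \cite{DaS}.

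\vskip 2mm
\noindent\textbf{Step 1: Deformed Mikado flows.}
Let $\Lambda$ be the set of the twelve vectors $e_j\pm e_k$ with $1\le j<k\le4$.

\begin{lem}\label{l:mikado}
There are affine functions $c_\xi$ on the symmetric matrices and functions $\phi_\xi\in C^\infty(\TTT^3)$, $\xi\in\Lambda$, with the following properties.
\begin{enumerate}
\item[\rm(i)] $M=\sum_\xi c_\xi(M)\,\xi\otimes\xi$ for every symmetric $M$, and $c_\xi(\Id)=\frac16$.
\item[\rm(ii)] The $\phi_\xi$ have disjoint supports, $\xi\cdot\nabla\phi_\xi=0$, $\int\phi_\xi\dd x=0$ and $\int\phi_\xi^2\dd x=1$.
\end{enumerate}
\end{lem}

\begin{proof}
The two matrices $\xi\otimes\xi$ with $\xi=e_j\pm e_k$ have sum $2(e_j\otimes e_j+e_k\otimes e_k)$ and difference $2(e_j\otimes e_k+e_k\otimes e_j)$. Hence the twelve matrices span the symmetric matrices and add up to $6\,\Id$. Choose linear functions $l_\xi$ with $M=\sum_\xi l_\xi(M)\,\xi\otimes\xi$, and put $c_\xi(M)=\frac16+l_\xi(M-\Id)$.

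The first three components of $\xi$ form a nonzero vector $\xi'\in\ZZ^3$, so $x_\xi+\R\xi'$ is a closed curve in $\TTT^3$ for any point $x_\xi$. The curves for $\xi\ne\zeta$ meet only if $x_\xi-x_\zeta$ lies in the null set $\R\xi'+\R\zeta'+\ZZ^3$. We can therefore choose the twelve curves disjoint. Let $\phi_\xi$ be a function of the distance to the curve for $\xi$, with a nonzero profile in $C_c^\infty((0,r_0))$ and $r_0$ small. Choose the profile so that $\phi_\xi$ has zero mean, and normalize in $L^2$.
\end{proof}

Until the end of Section \ref{ss:stress} we work on one interval $I_i$. Let $\Phi$ be the inverse flow map,
\[
D_V\Phi=0,\qquad\Phi(x,t_i)=x .
\]
At each time, $\Phi$ is a volume-preserving diffeomorphism of $\TTT^3$. With $\nabla\Phi$ denoting its $3\times3$ Jacobian matrix, put
\[
F=\begin{pmatrix}(\nabla\Phi)^{-1}&0\\0&1\end{pmatrix}.
\]
Then $D_VF=GF$ and $D_VF^{-1}=-F^{-1}G$, where $G$ is $\nabla V$ with its last row replaced by zero. Lemma \ref{l:rules}(iii), applied to $F^{\pm1}-\Id$ with $A=\tau L$, gives
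\begin{equation}\label{F}
F^{\pm1}-\Id=\cO(L^{-\varepsilon}),\qquad D_VF^{\pm1}=\cO(L).
\end{equation}

\begin{lem}[Antisymmetric potentials]\label{l:pot}
Let $\xi\in\Lambda$, and let $f\in C^\infty(\TTT^3)$ have zero mean and satisfy $\xi\cdot\nabla f=0$. Put
\[
H=\xi\otimes\nabla\Delta^{-1}f-\nabla\Delta^{-1}f\otimes\xi,\qquad\Gamma_\xi[f]=\lambda^{-1}F\,H(\lambda\Phi)\,F^\TT .
\]
Then $\Gamma_\xi[f]$ is an antisymmetric matrix field on $\TTT^3$, and $\div\Gamma_\xi[f]=f(\lambda\Phi)F\xi$.
\end{lem}

\begin{proof}
The field is periodic because $\lambda$ is an integer. The matrix $H$ is antisymmetric, and $\div H=f\xi-\nabla\Delta^{-1}(\xi\cdot\nabla f)=f\xi$.

Let $X_j=Fe_j$. The fields $X_1,X_2,X_3$ are the coordinate vector fields of the volume-preserving coordinates $\Phi$, and $X_4=e_4$. Therefore, for all $j,k$ and every smooth function $h$ on $\TTT^3$,
\[
\div X_k=0,\qquad X_k\cdot\nabla X_j=X_j\cdot\nabla X_k,\qquad X_k\cdot\nabla\big(h(\lambda\Phi)\big)=\lambda(\partial_kh)(\lambda\Phi).
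\]
Since $\Gamma_\xi[f]=\lambda^{-1}H_{jk}(\lambda\Phi)\,X_j\otimes X_k$, we obtain
\[
\div\Gamma_\xi[f]=(\partial_kH_{jk})(\lambda\Phi)\,X_j+\lambda^{-1}H_{jk}(\lambda\Phi)\,X_k\cdot\nabla X_j .
\]
The first term is $f(\lambda\Phi)F\xi$, and the second vanishes by antisymmetry.
\end{proof}

The lemma applies both to $f=\phi_\xi$ and to $f=\phi_\xi^2-1$. In either case $\|\Gamma_\xi[f]\|_0\lessapprox\lambda^{-1}$.

\vskip 2mm
\noindent\textbf{Step 2: Construction of the perturbation.}
Define a number $\rho$ and a symmetric matrix field $M$ by
\[
\rho=(\delta^2+\|S\|_0)\log L,\qquad M=F^{-1}\big(\Id-\rho^{-1}S\big)F^{-\TT}.
\]
Then $\delta^2\le\rho\lessapprox\delta^2$. By Proposition \ref{p:loc} and \eqref{F},
\[
M=\cO(1),\qquad D_VM=\cO(L),\qquad\|M-\Id\|_0\le C/\log L .
\]
For $L_*$ large, $M$ thus takes values in a fixed closed ball about $\Id$ on which every $c_\xi$ is at least $\frac1{12}$. We define the amplitudes by
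\[
a_\xi=g(t)\sqrt{\rho\,c_\xi(M)} .
\]
Lemma \ref{l:mikado}(i) gives
\begin{equation}\label{cancel}
\sum_\xi a_\xi^2\,F\xi\otimes F\xi=g^2\rho\,FMF^\TT=g^2(\rho\,\Id-S).
\end{equation}
The perturbation and the new field are
\[
\Omega=\sum_\xi a_\xi\Gamma_\xi[\phi_\xi],\qquad w=\div\Omega,\qquad U'=V+w .
\]
By Lemma \ref{l:pot}, $w$ is the sum of a principal part and a corrector,
\[
w^{(p)}=\sum_\xi a_\xi\phi_\xi(\lambda\Phi)F\xi,\qquad w^{(c)}=\sum_\xi\Gamma_\xi[\phi_\xi]\nabla a_\xi .
\]

\vskip 2mm
\noindent\textbf{Step 3: Estimates for the perturbation.}
Lemma \ref{l:rules}(i), $|g'|\le C/\tau$ and $L\le1/\tau$ give
\begin{equation}\label{amp}
a_\xi=\cO(\delta),\qquad D_Va_\xi=\cO(\delta/\tau).
\end{equation}
By \eqref{F} and \eqref{amp}, each entry of $\Omega$ is a sum of a fixed number of terms $b\,h(\lambda\Phi)$. Here $h$ is a fixed smooth function, $b=\cO(\delta/\lambda)$ and $D_Vb=\cO(\delta/(\lambda\tau))$. The factor $h(\lambda\Phi)$ is annihilated by $D_V$. Since $\nabla\Phi=\cO(1)$ and $\ell^{-1}\le\lambda$, we obtain
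\begin{equation}\label{Omega}
\|\nabla^N\Omega\|_0\lessapprox\delta\lambda^{N-1}\quad(N=0,1,2),\qquad\|D_V\Omega\|_0\lessapprox\frac\delta{\lambda\tau}.
\end{equation}
The formulas for the two parts of $w$ give
\begin{equation}\label{wpc}
\|w^{(p)}\|_0\lessapprox\delta,\qquad\|w^{(c)}\|_0\lessapprox\frac\delta{\lambda\ell}=\frac L\lambda .
\end{equation}

\subsection{Estimates for the new stress}\label{ss:stress}

Apply \eqref{key} at $V$, this time with $Z=\Omega$:
\[
E(U')\simeq\div\Big(g^2S+R_*+D_V\Omega-\Omega(\nabla V)^\TT+(\nabla V-K)\Omega+w\otimes w\Big).
\]
Put $b_\xi=a_\xi^2F\xi$. The functions $\phi_\xi(\lambda\Phi)$ have disjoint supports, so \eqref{cancel} and Lemma \ref{l:pot} give
\begin{align*}
g^2S+w^{(p)}\otimes w^{(p)}&=g^2\rho\,\Id+\sum_\xi a_\xi^2\big(\phi_\xi^2(\lambda\Phi)-1\big)F\xi\otimes F\xi\\
&=g^2\rho\,\Id+\sum_\xi b_\xi\otimes\div\Gamma_\xi[\phi_\xi^2-1].
\end{align*}
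The first term does not depend on $x$, and \eqref{anti} applies to each of the others. Hence $E(U')\simeq\div R'$, where
\begin{equation}\label{Rnew}
\begin{aligned}
R'=R_*&+\underbrace{D_V\Omega-\Omega(\nabla V)^\TT}_{R^{\rm trans}}+\underbrace{(\nabla V-K)\Omega}_{R^{\rm Nash}}\\
&+\underbrace{\sum_\xi(\nabla b_\xi)\,\Gamma_\xi[\phi_\xi^2-1]+w\otimes w^{(c)}+w^{(c)}\otimes w^{(p)}}_{R^{\rm osc}} .
\end{aligned}
\end{equation}
We have $\nabla V=\cO(L)$ and $\nabla b_\xi=\cO(\delta^2/\ell)=\cO(\delta L)$. So \eqref{Omega} and \eqref{wpc} give
\[
\|R^{\rm trans}\|_0\lessapprox\frac\delta{\lambda\tau}+\frac{\delta L}\lambda,\qquad\|R^{\rm Nash}\|_0+\|R^{\rm osc}\|_0\lessapprox\frac{\delta L}\lambda .
\]
By \eqref{params},
\[
\frac{\delta L}\lambda\le\frac\delta{\lambda\tau}=\frac{\delta^2}{(\lambda\ell)(\tau L)}\le2\delta^2L^{-\kappa+2\varepsilon}.
\]
Since $R_*=\cO(\delta^2L^{-\kappa})$ and $\kappa=2\gamma\kappa+3\varepsilon$, we conclude that
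\begin{equation}\label{Rfinal}
\|R'\|_0\lessapprox\delta^2L^{-2\gamma\kappa-\varepsilon}.
\end{equation}

\subsection{Proof of Proposition \ref{p:iter}}

The amplitudes $a_\xi$ vanish near every $t_i$, and so do $w$ and $R'-R_*$. Hence the fields $U'$ and $R'$ constructed on the separate intervals are smooth on $\TTT^3\times[0,T]$, and $U'=V$ at $t=0$ and $t=T$. Also $\div w=0$, because $\Omega$ is antisymmetric. Thus $(U',R')$ is a subsolution.

By Proposition \ref{p:loc}, \eqref{hyp}, \eqref{Omega} and \eqref{params},
\[
\|U'-U\|_0\lessapprox\delta,\qquad\|U'\|_1\lessapprox L+\delta\lambda\lessapprox L^{1+\kappa-\varepsilon}.
\]
These two bounds and \eqref{Rfinal} are each smaller than the corresponding bound in \eqref{concl} by a factor of at least $L^{\varepsilon}$. Take $\eta=\varepsilon/2$ in the definition of $\lessapprox$, and choose $L_*$ so large that $L_*^{\varepsilon/2}$ exceeds the three constants. This gives \eqref{concl} and proves Proposition \ref{p:iter}. Proposition \ref{p:join} and Theorem \ref{t:neg} follow. Together with Theorem \ref{t:pos}, they prove Theorem \ref{t:main}. \qed

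\end{document}
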